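\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{ethm}{Theorem}[section]
\newtheorem{ecor}[ethm]{Corollary}
\newtheorem{eprop}[ethm]{Proposition}
\newtheorem{elem}[ethm]{Lemma}
\theoremstyle{remark}
\newtheorem{erem}[ethm]{Remark}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle_s}
\newcommand{\one}{\mathbf 1}

\title[The Li-Yau inequality on graphs]{The Li-Yau inequality for the heat equation on graphs under the $CD(0,n)$ condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Li-Yau inequality, Harnack inequality, Bakry-\'Emery curvature, weighted graphs}

\begin{document}

\begin{abstract}
On a weighted graph with bounded geometry, the Bakry-\'Emery condition $CD(0,n)$ is shown to imply a Li-Yau inequality for all positive solutions of the heat equation. Earlier discrete results change either the curvature condition or the equation. The inequality has the Riemannian constants $1$ and $n/2$, up to a remainder of higher order, and leads to a Harnack inequality with exponent $n/2$. Examples show that a remainder is needed, that it must depend on the bound on the geometry, and that the logarithmic form of the Li-Yau inequality is false under $CD(0,n)$.
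\end{abstract}

\maketitle

\section{Introduction}

By a theorem of P.~Li and S.-T.~Yau~\cite{LY}, a positive solution $u$ of the heat equation on a complete $n$-dimensional manifold with non-negative Ricci curvature satisfies
\begin{equation}\label{eq-ly}
\frac{|\nabla u|^2}{u^2}\leq \frac{\partial_t u}{u}+\frac{n}{2t},
\qquad\text{that is,}\qquad -\Delta\log u\leq\frac n{2t}.
\end{equation}
D.~Bakry and M.~Ledoux~\cite{BL} reduced the proof to two properties of the generator $L$: the curvature-dimension condition $CD(0,n)$, which reads $\Gamma_2(f)\geq (Lf)^2/n$, and the chain rule.

On a graph the $CD(0,n)$ condition keeps its meaning, and is a standard notion of non-negative curvature, see~\cite{LinYau}. The chain rule is lost, and this difficulty has been avoided in two ways. The first is to change the hypothesis. F.~Bauer, P.~Horn, Y.~Lin, G.~Lippner, D.~Mangoubi and S.-T.~Yau~\cite{BHLLMY} introduced a non-linear condition $CDE(n,0)$, under which they proved
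\begin{equation}\label{eq-sqrt}
\frac{\Gamma(\sqrt u)}{u}-\frac{\partial_t\sqrt u}{\sqrt u}\leq\frac n{2t}.
\end{equation}
A variant $CDE'(n,0)$, which implies $CD(0,n)$ by~\cite{Mu2}, is treated by semigroup methods in~\cite{HLLY}. Under other non-linear conditions, F.~M\"unch~\cite{Mu1} and D.~Dier, M.~Kassmann and R.~Zacher~\cite{DKZ} obtained logarithmic bounds
\begin{equation}\label{eq-log}
-L\log u\leq F(t)
\end{equation}
with explicit functions $F$. Recent work in this direction can be found in~\cite{Za,Zh}.

The second way is to change the equation. Under $CD(0,n)$, M\"unch~\cite{Mu3} proved on finite graphs that
\begin{equation}\label{eq-modified}
-Lv\leq \frac n{2t}\qquad\text{if}\qquad \partial_tv=Lv+\Gamma(v)
\end{equation}
and if the initial datum has a small gradient. Here $v$ is a substitute for $\log u$, and $e^v$ does not solve the heat equation. He deduced the doubling of the volume, which H.~Pajot and E.~Russ~\cite{PR} extended to infinite graphs. Lately Q.~Guo, X.~Huang and Y.~C.~Huang~\cite{GHH} have obtained doubling and Poincar\'e inequalities on non-negatively curved graphs of bounded degree, hence by~\cite{De} a parabolic Harnack inequality with unspecified constants. We also refer to~\cite{DLZ} for a log-Harnack inequality for Markov chains, and to~\cite{Dir} for Li-Yau inequalities on Dirichlet spaces. To our knowledge, the question underlying~\cite{BHLLMY} has remained open: does $CD(0,n)$ itself imply a Li-Yau inequality for the heat equation itself?

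\bigskip

We answer it for finite or infinite weighted graphs with bounded geometry. If $CD(0,n)$ holds then, by Theorem~\ref{thm-main}, {\it every positive solution of $\partial_tu=Lu$ satisfies, at every vertex and every time,}
$$
\frac{\Gamma(u)}{u^2}\leq \frac{\partial_tu}{u}+\frac n{2t}+C\big(Y^{5/4}+Y^2\big),
\qquad Y=\Big(\frac{\partial_tu}{u}\Big)_+ +\frac{\log(2+t)}{t}.
$$
This is~\eqref{eq-ly} with a remainder of higher order. Some remainder is already needed on $\mathbb Z$. On the other hand, we show that $CD(0,n)$ does not imply~\eqref{eq-log} for any finite function $F$.

The method is that of~\cite{BL} and of D.~Bakry, F.~Bolley and I.~Gentil~\cite{BBG} for diffusions. One averages along the interpolation $s\mapsto P_s(\,\cdot\,P_{t-s}f)$ and uses three facts:
\begin{enumerate}
\item the derivative of the mean of $\Gamma(\log u)$ is the mean of $2\Gamma_2(\log u)$;
\item the mean of $Lu/u$ is constant, so that the curvature condition yields a closed Riccati inequality;
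\item a solution of this inequality which lives on the whole interval cannot start too high.
\end{enumerate}
On a graph the first fact holds up to an error of order four in the gradient of $\log u$. This is the order of the dimensional term, so the error cannot be neglected in a maximum principle. Our observation is that {\it by reversibility, the error is of order five once it is averaged along the interpolation}. The rest of the proof consists in controlling this smaller error far from the diagonal.

\bigskip

Section~\ref{sec-result} contains the setting, the theorem and its first corollaries, and Section~\ref{sec-proof} the proof. In Section~\ref{sec-appl} we deduce a {\it Harnack inequality} and bounds on the heat kernel and on positive eigenfunctions. Section~\ref{sec-comp} compares the result with~\eqref{eq-sqrt}, \eqref{eq-log} and~\eqref{eq-ly}, and gives the counterexamples.

\section{Main result}\label{sec-result}

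\subsection{Weighted graphs and curvature-dimension condition}

Let $E$ be the vertex set of a connected graph, with graph distance $d$. We are given rates $q(x,y)$, which vanish unless $x$ and $y$ are neighbours, written $x\sim y$, and a positive measure $m$ such that $w(x,y)=m(x)q(x,y)$ is symmetric. The graph has {\it bounded geometry} with constant $\alpha>0$ if
\begin{equation}\label{eq-alpha}
\sum_yq(x,y)\leq1\quad\text{for all }x,\qquad q(x,y)\geq\alpha\quad\text{for all }x\sim y.
\end{equation}
Up to a change of time unit, this covers both the combinatorial and the normalised Laplacians of a graph with degrees at most $1/\alpha$. We let
$$
Lf(x)=\sum_yq(x,y)\big(f(y)-f(x)\big),
$$
$$
\Gamma(f,g)(x)=\frac12\sum_yq(x,y)\big(f(y)-f(x)\big)\big(g(y)-g(x)\big),
$$
$\Gamma(f)=\Gamma(f,f)$ and $\Gamma_2(f)=\frac12L\Gamma(f)-\Gamma(f,Lf)$. For $n\geq1$, the $CD(0,n)$ condition requires that
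$$
\Gamma_2(f)\geq\frac1n(Lf)^2\qquad\text{for all }f:E\to\mathbb R.
$$
Throughout, $C$ and $c$ are positive constants depending only on $n$ and $\alpha$, which may change from line to line. Balls $B(x,r)$ are closed and $V(x,r)=m(B(x,r))$.

The operator $Q=I+L$ is Markov, and the heat semigroup is
\begin{equation}\label{eq-series}
P_tf(x)=e^{-t}\sum_{j\geq0}\frac{t^j}{j!}Q^jf(x)=\sum_yp_t(x,y)f(y)m(y),
\end{equation}
with a symmetric kernel $p_t$. We denote by $(\xi_t)$ the associated Markov chain.

A {\it positive solution} is a positive function $u=u_t(x)$ on $(0,\infty)\times E$ such that $\partial_tu=Lu$. We set
$$
X=\frac{Lu}{u}=\partial_t\log u .
$$
Three elementary properties will be used. First, $1+X=Qu/u$, so that
\begin{equation}\label{eq-trivial}
X\geq-1,\qquad \frac{u(y)}{u(x)}\leq\frac{1+X(x)}\alpha\quad(y\sim x),\qquad\frac{\Gamma(u)}{u^2}\leq C(1+X_+^2).
\end{equation}
Second, the $j$-th time derivative of $e^tu_t$ is $e^tQ^ju_t\geq0$. By Bernstein's theorem~\cite[Chapter IV]{Wi}, a function on $(0,\infty)$ with non-negative derivatives of all orders is the sum of its Taylor series at any point. Hence $u_t=P_{t-s}u_s$ for $0<s<t$. Third, for $u_t=P_tf$ with $f\geq0$, the series~\eqref{eq-series} shows that
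\begin{equation}\label{eq-convex}
\log(e^tu_t)\ \text{ is a convex function of $\log t$, with derivative } t(1+X).
\end{equation}

\subsection{Li-Yau inequality under the $CD(0,n)$ condition}

Let
$$
\ell(t)=\frac{\log(2+t)}{t}.
$$

\begin{ethm}[Li-Yau inequality]\label{thm-main}
Assume~\eqref{eq-alpha} and the $CD(0,n)$ condition. There is a constant $C=C(n,\alpha)$ such that every positive solution satisfies on $(0,\infty)\times E$
\begin{equation}\label{eq-main}
\frac{\Gamma(u)}{u^2}\leq X+\frac n{2t}+C\big(Y^{5/4}+Y^2\big),\qquad Y=X_++\ell(t).
\end{equation}
\end{ethm}

These assumptions remain in force until Section~\ref{sec-sqrt} included. At a point where $X<0$ we have $Y=\ell(t)$. Using~\eqref{eq-main} for $t\geq1$ and $X\geq-1$ for $t\leq1$, we obtain:

\begin{ecor}\label{cor-time}
Every positive solution satisfies
$$
\frac{\partial_tu}{u}\geq-\frac n{2t}-C\ell(t)^{5/4}\qquad\text{and}\qquad\frac{\partial_tu}{u}\geq-\frac Ct .
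$$
\end{ecor}

The remainder disappears if one gives up the values of the constants.

\begin{ecor}[Scale invariant form]\label{cor-scale}
There are constants $C_1$ and $C_2$, depending on $n$ and $\alpha$, such that every positive solution satisfies on $(0,\infty)\times E$
$$
\frac{\Gamma(\sqrt u)}{u}\leq C_1\Big(\frac{\partial_tu}{u}+\frac{C_2}{t}\Big).
$$
\end{ecor}

\begin{proof}
Choose $C_2$ such that $W=X+C_2/t\geq1/t$. If $W\leq1$ then $t\geq1$, and $\Gamma(\sqrt u)/u\leq\Gamma(u)/u^2\leq CW$ by~\eqref{eq-main}. If $W\geq1$, then $(\sqrt r-1)^2\leq r+1$ gives $\Gamma(\sqrt u)/u\leq1+X/2\leq2W$.
\end{proof}

\begin{erem}
By Section~\ref{sec-constants}, the coefficient of $X$ in~\eqref{eq-main} and the exponent $2$ are optimal, $C$ must depend on $\alpha$, and $n/2$ cannot be replaced by a number smaller than $(n-1)/2$. We do not determine the best constant between these two values, and we do not claim that the exponent $5/4$ is optimal.
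\end{erem}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

Given a positive solution $u$, we write $h=\log u$, and $a=h(z)-h(y)$ for its increment along an oriented edge $(y,z)$. The gradient of $h$ near $x$ is measured by
$$
\Theta(t,x)=\max\big\{e^{|a|}-1\ :\ y\sim z,\ d(x,y)\leq1\big\}.
$$
We need some estimates with rough constants, whose proof is postponed to Section~\ref{sec-apriori}. The last one is a discrete form of R.~Hamilton's gradient bound~\cite{Ha}.

\begin{elem}[A priori estimates]\label{lem-apriori}
There are constants $N$, $b$ and $C$, depending on $n$ and $\alpha$, with the following properties.
\begin{enumerate}
\item[(i)] If $0<r\leq r'$ and $d(x,y)\leq r'$, then $V(x,r')\leq C(r'/r)^NV(y,r)$. In particular $V(x,r)\leq C(1+r)^Nm(x)$.
\item[(ii)] If $u$ is a positive solution and $b\leq\sigma\leq t$, then $\sqrt{\Gamma(u_t)}\leq C\sigma^{-1/2}u_{t+\sigma}$.
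\item[(iii)] If $u_t=P_tf$ with $0\leq f\leq1$, $f\neq0$, and if $t\geq1$, then
$$
\Theta(t,x)\leq C\big(\sqrt k+k\big),\qquad k=\frac{1-\log u_t(x)}{t}.
$$
\end{enumerate}
\end{elem}

\subsection{Interpolation along the semigroup}\label{sec-interp}

Let $u_t=P_tf$ with $0\leq f\leq1$ and $f\neq0$. For $t\geq2$ we set
$$
K=-\log u_t(x)\geq0,\qquad\kappa=\kappa(t,x)=\frac{K+\log t}{t}.
$$
This will be our small parameter. Let also $G=\Gamma(h)$ and
$$
R(y)=\sum_zq(y,z)\Big(e^a-1-a-\frac{a^2}2\Big),\qquad\Psi(y)=\sum_zq(y,z)\big(ae^a-e^a+1\big).
$$
The heat equation reads
\begin{equation}\label{eq-h}
\partial_th=X=Lh+G+R .
\end{equation}
Comparing power series gives $|e^a-\sum_{j<p}a^j/j!|\leq(e^{|a|}-1)^p$. Hence $G\leq\Theta(y)^2$ and $|R|\leq\Theta(y)^3$ on $B(y,1)$. Since $r\log r-r+1\leq(r-1)^2$, we also have
\begin{equation}\label{eq-psi}
0\leq\Psi\leq2\,\frac{\Gamma(u)}{u^2}\leq\Theta^2 .
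\end{equation}

Fix $(t,x)$. For $0\leq s<t$, consider the probability density
$$
\rho_s(y)=\frac{p_s(x,y)\,u_{t-s}(y)}{u_t(x)}
$$
with respect to $m$, and for a function $F$ of time and space let
$$
\av F=\sum_yF(t-s,y)\rho_s(y)m(y)=\frac{P_s\big((uF)_{t-s}\big)(x)}{u_t(x)} .
$$
Computing $(L-\partial_t)(uF)$ gives
\begin{equation}\label{eq-deriv}
\frac d{ds}\av F=\Big\langle\sum_zq(\cdot,z)e^a\big(F(z)-F(\cdot)\big)-\partial_tF\Big\rangle_s .
\end{equation}
All the sums below may be differentiated term by term. Indeed $\rho_sm$ has Poisson tails, while the functions involved grow polynomially in $d(x,y)$, because of~\eqref{eq-alpha}, Lemma~\ref{lem-apriori} and the bound
\begin{equation}\label{eq-path}
p_s(x,y)m(y)\geq e^{-s}\frac{(\alpha s)^d}{d!},\qquad d=d(x,y).
\end{equation}

Since $L$ commutes with $P_s$, we have the conservation law
\begin{equation}\label{eq-conserved}
\av X=X(t,x).
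\end{equation}
Next, $\av{e^{-h}}=e^K$, so that $-h$ exceeds $K+r$ with probability at most $e^{-r}$. Together with Lemma~\ref{lem-apriori}~(iii), this gives for $1\leq p\leq8$ and $t-s\geq1$
\begin{equation}\label{eq-moments}
\av{(1-h)^p}\leq C(t\kappa)^p,\qquad\av{\Theta^p}\leq C\big(k_s^{p/2}+k_s^p\big),\qquad k_s=\frac{t\kappa}{t-s}.
\end{equation}
Finally, let $\Lambda(s)$ be the relative entropy of $\rho_sm$ with respect to $p_s(x,\cdot)m$. By~\eqref{eq-deriv},
\begin{equation}\label{eq-lambda}
\Lambda(s)=\av h-h(t,x)=\int_0^s\langle\Psi\rangle_r\,dr\leq K .
\end{equation}

The next lemma shows that on average $\rho_s$ varies little along edges. Let
$$
J(s)=\sum_{y,z}w(y,z)\Big(\sqrt{\rho_s(z)}-\sqrt{\rho_s(y)}\Big)^2,\qquad H(s)=-\av{\log(m(x)\rho_s)}.
$$

\begin{elem}\label{lem-entropy}
For $0<s<t$,
$$
\int_0^sJ(r)\,dr\leq2\Lambda(s)+H(s)\qquad\text{and}\qquad H(s)\leq C\log\big(2+s+\Lambda(s)\big).
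$$
\end{elem}

\begin{proof}
Write $\beta=\log\rho_s(z)-\log\rho_s(y)$. Young's inequality gives
$$
e^a\beta\leq2(ae^a-e^a+1)+2(e^{\beta/2}-1).
$$
As $\partial_s\log\rho_s$ has mean zero, \eqref{eq-deriv} and the symmetry of $w$ yield
$$
-H'(s)=\sum_{y,z}w(y,z)\rho_s(y)e^a\beta\leq2\av\Psi-J(s).
$$
Since $H(0)=0$, the first bound follows.

Write $d=d(x,\cdot)$. By Lemma~\ref{lem-apriori}~(i), $\sum(1+d)^{-N-1}m\leq Cm(x)$. Jensen's inequality then gives $H(s)\leq C+(N+1)\log(1+\av d)$. Moreover $d(x,\xi_s)$ is dominated by a Poisson variable with mean $s$, so the entropy inequality gives $\av d\leq\Lambda(s)+\log P_s(e^d)(x)\leq\Lambda(s)+2s$.
\end{proof}

\subsection{The Riccati inequality}

The following statement is the heart of the proof.

\begin{eprop}\label{prop-key}
Let $u_t=P_tf$ with $0\leq f\leq1$ and $f\neq0$. For $t\geq2$,
$$
\max\Big(\frac{\Gamma(u)}{u^2},\Psi\Big)\leq X+\frac n{2t}+C\big(\kappa^{5/4}+\kappa^2\big).
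$$
\end{eprop}

\begin{proof}
Fix $(t,x)$. If $\kappa\geq1/16$, the claim follows from~\eqref{eq-psi}, Lemma~\ref{lem-apriori}~(iii) and $X\geq-1$. Assume that $\kappa<1/16$. Then $t>e$, so that $t\kappa\geq1$, and $\Theta(t,x)\leq C\sqrt\kappa$. At $(t,x)$, both $\Gamma(u)/u^2$ and $\Psi$ differ from $G$ by at most $C\kappa^{3/2}$. It is thus enough to bound $Z(0)$, where
$$
Z(s)=\av G-X(t,x).
$$

By~\eqref{eq-h}, $\partial_tG=2\Gamma(h,Lh)+2\Gamma(h,G)+2\Gamma(h,R)$. Hence~\eqref{eq-deriv} gives the identity
$$
Z'(s)=2\av{\Gamma_2(h)}+S_1+S_2,
$$
where, writing $\rho=\rho_s$, $w=w(y,z)$ and summing over oriented edges,
$$
S_1=\sum w\,\rho(y)(e^a-1-a)\big(G(z)-G(y)\big),\qquad S_2=-\sum w\,\rho(y)\,a\,\big(R(z)-R(y)\big).
$$
The terms of these two sums are of order four. We now exchange $y$ and $z$, which preserves $w$ and turns $a$ into $-a$. In $S_1$, replacing $e^a-1-a$ by $a^2/2$ costs at most $\av{\Theta^5}$, and $a^2(G(z)-G(y))$ is antisymmetric. Therefore
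$$
S_1\geq\frac14\sum w\,\big(\rho(y)-\rho(z)\big)a^2\big(G(z)-G(y)\big)-\av{\Theta^5}.
$$
In $S_2$ we make the exchange in the term containing $R(z)$, and find
$$
S_2=\sum w\,\big(\rho(y)+\rho(z)\big)aR(y)=2\av{R\,Lh}+\sum w\,\big(\rho(z)-\rho(y)\big)aR(y).
$$
Both $a^2|G(z)-G(y)|$ and $|aR(y)|$ are at most $\min(\Theta(y),\Theta(z))^4$. By the Cauchy-Schwarz inequality,
$$
\sum w\,|\rho(y)-\rho(z)|\min\big(\Theta(y),\Theta(z)\big)^4\leq2\sqrt{J(s)\av{\Theta^8}} .
$$

The $CD(0,n)$ condition, applied to $h$, gives
$$
2\Gamma_2(h)+2R\,Lh\geq\frac2n\Big(Lh+\frac n2R\Big)^2-\frac n2R^2,
$$
and $\av{Lh}=-Z(s)-\av R$ by~\eqref{eq-h} and~\eqref{eq-conserved}. By Jensen's inequality we arrive at
\begin{equation}\label{eq-riccati}
Z'\geq\frac2n(Z+\eta)^2-\varepsilon,
\end{equation}
where $\eta(s)=(1-n/2)\av R$ and
$$
\varepsilon(s)=C\Big(\av{\Theta^5+\Theta^6}+\sqrt{J(s)\av{\Theta^8}}\Big).
$$

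We use~\eqref{eq-riccati} on the interval $[0,\tau]$, where
$$
\tau=\min\big((1-\kappa^{1/4})t,\ \kappa^{-5/4}\big),
$$
and we let $\omega(s)=1-s/\tau$. On this interval $t-s\geq t\kappa\geq1$ and $t-s\geq t\omega$, so that $k_s\leq\min(1,\kappa/\omega)$. Hence~\eqref{eq-moments} gives
\begin{equation}\label{eq-errors}
\omega|\eta|\leq C\kappa^{3/2}\omega^{-1/2},\qquad\omega^2\varepsilon\leq C\kappa^{5/2}\omega^{-1/2}+C\kappa^2\sqrt J .
\end{equation}
We claim that
\begin{equation}\label{eq-J}
\int_0^\tau J(s)\,ds\leq C\tau\kappa .
\end{equation}
If $\tau\geq t/2$, then $\Lambda(\tau)\leq K\leq2\tau\kappa$ and $\log t\leq2\tau\kappa$. If $\tau<t/2$, then $\Lambda(\tau)\leq C\tau\kappa$ by~\eqref{eq-psi}, \eqref{eq-moments} and~\eqref{eq-lambda}; moreover $\tau=\kappa^{-5/4}$, so that $\tau\kappa=\tau^{1/5}\geq1$. In both cases~\eqref{eq-J} follows from Lemma~\ref{lem-entropy}.

It remains to compare $Z$ with the solution of $Z'=2Z^2/n$ which blows up at time $\tau$. We do so in the linearised form of~\cite{BG} and~\cite[Section 5.1]{BBG}. By~\eqref{eq-riccati},
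$$
(\omega^2Z)'\geq\frac2n\omega^2(Z+\eta)^2-\frac2\tau\omega(Z+\eta)+\frac{2\omega\eta}\tau-\omega^2\varepsilon\geq-\frac n{2\tau^2}-\frac{2\omega|\eta|}\tau-\omega^2\varepsilon .
$$
Integrating over $[0,\tau]$ and using~\eqref{eq-errors} and~\eqref{eq-J}, we get
$$
Z(0)\leq\frac n{2\tau}+C\kappa^{3/2}+C\tau\kappa^{5/2}.
$$
Finally $\tau\kappa^{5/2}\leq\kappa^{5/4}$, and $1/\tau\leq1/t+2\kappa^{5/4}$ since $1/t\leq\kappa$. Hence $Z(0)\leq n/(2t)+C\kappa^{5/4}$.
\end{proof}

\subsection{End of the proof}

For the heat kernel, the parameter $\kappa$ is controlled by the time derivative.

\begin{elem}\label{lem-kappa}
There are constants $T$, $c_0$ and $C$, depending on $n$ and $\alpha$, such that for $u_t=P_t\one_{\{z\}}$, $t\geq T$ and $x\in E$,
$$
\text{either}\quad X(t,x)\geq c_0\qquad\text{or}\qquad\kappa(t,x)\leq2X(t,x)+C\ell(t).
$$
\end{elem}

\begin{proof}
We mark with a star the quantities obtained by exchanging $x$ and $z$. Note that $X(t,x)=\partial_t\log p_t(x,z)$ is not affected by this exchange.

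Assume first that $t\geq4$ and $d(x,z)\leq3t$. Then $\kappa\leq C$ by~\eqref{eq-path}. Also $|K-K^*|=|\log(m(x)/m(z))|\leq C\log t$ by Lemma~\ref{lem-apriori}~(i), so that $\kappa^*\leq C\kappa$. The two interpolations have the same density at time $t/2$, and~\eqref{eq-lambda} gives
$$
\Lambda(t/2)+\Lambda^*(t/2)=\sum_y\rho_{t/2}(y)m(y)\log\frac{p_{t/2}(x,y)\,p_{t/2}(y,z)}{p_t(x,z)^2}=K^*-H(t/2).
$$
By Lemma~\ref{lem-entropy}, it follows that
\begin{equation}\label{eq-halves}
t\kappa\leq\Lambda(t/2)+\Lambda^*(t/2)+C\log t .
\end{equation}
For $s\leq t/2$, we apply Proposition~\ref{prop-key} at time $t-s$ and average it. By~\eqref{eq-conserved} and~\eqref{eq-moments},
$$
\av\Psi\leq X(t,x)+\frac nt+C\kappa^{5/4},
$$
and the same bound holds for the starred interpolation. Then~\eqref{eq-halves} becomes
$$
\kappa\leq X(t,x)+C\ell(t)+C\kappa^{5/4}.
$$
Hence the second alternative holds as soon as $\kappa\leq\kappa_1$, for a small constant $\kappa_1=\kappa_1(n,\alpha)$.

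If $d(x,z)\geq2t$, then the series~\eqref{eq-series} starts at an index $j\geq2t$, so that $X(t,x)\geq1$.

There remains the case where $d(x,z)\leq2t$ and $\kappa>\kappa_1$. Let $\sigma\geq\max(b,2)$ be a constant to be chosen, and let $t'=t-\sigma$. We take $T\geq3\sigma$, so that $d(x,z)\leq3t'$ and $t'/2\geq\sigma$. Since $X\geq-1$,
$$
-\log u_{t'}(x)\geq K-\sigma\geq\kappa_1t-\log t-\sigma .
$$
We apply~\eqref{eq-halves} at time $t'$. If $T$ is large enough in terms of $\sigma$, then one of the two entropies is at least $\kappa_1t/4$. By symmetry we may assume that it is the first one. For the interpolation based at $(t',x)$, there is thus $s\leq t'/2$ such that $\av\Psi\geq\kappa_1/2$.

Let $\gamma=\sqrt{\Gamma(u)}/u$. By~\eqref{eq-psi} and~\eqref{eq-moments}, $\av{\gamma^2}\geq\kappa_1/4$ and $\av{\gamma^3}\leq C$. The Cauchy-Schwarz inequality and Lemma~\ref{lem-apriori}~(ii) give
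$$
c\leq\av\gamma\leq\frac C{\sqrt\sigma}\,\frac{P_su_{t-s}(x)}{u_{t'}(x)}=\frac C{\sqrt\sigma}\,\frac{p_t(x,z)}{p_{t'}(x,z)},
$$
with constants independent of $\sigma$. We fix $\sigma$ so large that this forces $p_t(x,z)\geq e\,p_{t'}(x,z)$. Then, by~\eqref{eq-convex},
$$
t\big(1+X(t,x)\big)\geq\frac{\sigma+1}{\log(t/t')}\geq\Big(1+\frac1\sigma\Big)(t-\sigma).
$$
For $T$ large this gives $X(t,x)\geq c_0=1/(2\sigma)$.
\end{proof}

We can now prove Theorem~\ref{thm-main}. Since $u_t=P_{t-s}u_s$ with $s$ arbitrarily small, we may assume that $u_t=P_tf$ with $f\geq0$. For $t\leq T$, the function $\ell$ is bounded from below and~\eqref{eq-main} follows from~\eqref{eq-trivial}.

Let $t\geq T$, and first $f=\one_{\{z\}}$. We use~\eqref{eq-trivial} in the first alternative of Lemma~\ref{lem-kappa}, and Proposition~\ref{prop-key} in the second one. In both cases
$$
\frac{\Gamma(u)}{u^2}\leq W+C\big(X_+^{5/4}+X_+^2\big),\qquad W=X+\frac n{2t}+C\ell(t)^{5/4}.
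$$
This implies that $W\geq0$ when $X<0$, so that always $W\geq X_+$. Therefore
\begin{equation}\label{eq-concave}
\frac{\sqrt{\Gamma(u)}}{u}\leq W^{1/2}+CW^{3/4}+CW .
\end{equation}
For a general $f$, write $u=\sum_zf(z)P_t\one_{\{z\}}$. At a given point, $X$ and the vector $(u(y)/u(x)-1)_{y\sim x}$ are the averages of the same quantities for the solutions $P_t\one_{\{z\}}$, with weights $f(z)P_t\one_{\{z\}}(x)/u_t(x)$. The left-hand side of~\eqref{eq-concave} is a norm of this vector, and the right-hand side is concave in $W$. Hence $W\geq0$ and~\eqref{eq-concave} hold for $u$. Squaring gives $\Gamma(u)/u^2\leq W+C(W^{5/4}+W^2)$, and~\eqref{eq-main} follows since $W\leq CY$.

\subsection{Proof of Lemma~\ref{lem-apriori}}\label{sec-apriori}

For a bounded function $f$, differentiating $P_s\Gamma(P_{t-s}f)$ in $s$ gives the classical bound $\frac{2t}n(LP_tf)^2\leq P_t\Gamma(f)$. We apply it to truncations of $d(x,\cdot)$, for which $\Gamma\leq1/2$, and integrate in time. This gives the first inequality in
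\begin{equation}\label{eq-exit}
\mathbb E_x\,d(x,\xi_t)\leq\sqrt{nt},\qquad\mathbb P_x(\zeta_r\leq t)\leq\frac{4\sqrt{nt}}r,
\end{equation}
where $\zeta_r$ is the first time at which $d(x,\xi)\geq r$. The second one follows by the strong Markov property, since on $\{\zeta_r\leq t\}$ the point $\xi_t$ is at distance at least $r/2$ from $x$ or from $\xi_{\zeta_r}$.

\medskip
{\it Step 1: doubling.} Property (i) is due to~\cite{Mu3,PR}. We include a short proof, based on M\"unch's equation $\partial_tv=Lv+\Gamma(v)$, solved in $\ell^\infty(E)$. As long as the increments of $v$ along edges are at most $1/2$, the operator $\mathcal L=L+2\Gamma(v,\cdot)$ is a bounded Markov generator, and
$$
(\partial_t-\mathcal L)\Gamma(v)=-2\Gamma_2(v)\leq0,\qquad(\partial_t-\mathcal L)v=-\Gamma(v).
$$
Assume that $v_0\leq0$ and $\Gamma(v_0)\leq\alpha/32$. By the maximum principle the second bound persists, so the increments stay below $1/4$ and $v$ is global. In the same way $t\Gamma(v_t)+v_t\leq0$, so that $\sqrt{-v_t}$ is Lipschitz with constant $\sqrt{2/(\alpha t)}$. Moreover $\beta^2/4\leq e^\beta-1-\beta\leq\beta^2$ for $|\beta|\leq1$. Hence $e^{2v}$ is a subsolution and $e^{v/2}$ a supersolution of the heat equation.

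Take $v_0=-A\min\big(1,(2d(x,\cdot)/r-1)_+\big)$, which is allowed for $r\geq8A/\sqrt\alpha$, and $t=r^2/(16n)$. By~\eqref{eq-exit}, $e^{v_t(x)/2}\geq P_t(e^{v_0/2})(x)\geq1/2$. The Lipschitz bound then gives $v_t\geq-A_0$ on $B(x,2r)$, where $A_0=A_0(n,\alpha)$ does not depend on $A$. On this ball
$$
e^{-2A_0}\leq P_t(e^{2v_0})\leq P_t\one_{B(x,r)}+e^{-2A}.
$$
We choose $A=A_0+1$ and sum against the invariant measure $m$. This gives $V(x,2r)\leq CV(x,r)$. For $r<8A/\sqrt\alpha$ the same bound follows from~\eqref{eq-alpha}. Iterating it proves (i).

\medskip
{\it Step 2: interior gradient bound.} Let $\mathcal C_r(t,x)=[t-r^2,t]\times B(x,r)$. We claim that a positive solution satisfies
\begin{equation}\label{eq-interior}
\sqrt{\Gamma(u_t)(x)}\leq\frac Cr\max_{\mathcal C_r(t,x)}u,\qquad r\geq1,\quad t>r^2 .
\end{equation}
We may assume that $r$ is a power of $2$ and that the maximum equals $1$. Let $M_j$ be the maximum of $\Gamma(u)$ on $\mathcal C_j(t,x)$, so that $M_{r-1}\leq1$. Let $i\geq1$ and $j\geq0$ be integers with $i+j\leq r-1$, and let $(t',y)\in\mathcal C_j(t,x)$. We have $(L-\partial_t)\Gamma(u)=2\Gamma_2(u)\geq0$. For $s\leq s_0=i^2/(1024n)$, optional stopping and~\eqref{eq-exit} give
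$$
\Gamma(u_{t'})(y)\leq\mathbb E_y\big[\Gamma(u_{t'-s})(\xi_s)\,;\ s<\zeta_i\big]+\frac18M_{i+j}.
$$
Since $(L-\partial_t)u^2=2\Gamma(u)$, the integral of this expectation over $[0,s_0]$ is at most $1/2$. Hence $M_j\leq C/i^2+M_{i+j}/8$. Taking successively $i=r/2,r/4,\dots,1$ gives $M_0\leq C/r^2$, which is~\eqref{eq-interior}.

\medskip
{\it Step 3: a rough Harnack inequality.} We argue in the manner of~\cite{FS}. Let $r>0$ and $t>4r^2$. On $\mathcal C_{2r}(t,x)$ consider the function
$$
(t',y)\mapsto\Big(2r-\max\big(d(x,y),\sqrt{t-t'}\big)\Big)^Nu_{t'}(y),
$$
and let $\delta^Nu_{t'}(y)$ be its maximum, attained at $(t',y)$. Then $u\leq2^Nu_{t'}(y)$ on $\mathcal C_{\delta/2}(t',y)$. By~\eqref{eq-interior} with radius $\delta/4$, we get $u_{t'}\geq u_{t'}(y)/2$ on $B(y,c\delta)$ for some $c<1/4$; if $\delta<4$ this is trivial, as the ball is then $\{y\}$. By (i),
\begin{equation}\label{eq-mean}
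\max_{\mathcal C_r(t,x)}u\leq\Big(\frac\delta r\Big)^Nu_{t'}(y)\leq\frac C{V(x,r)}\sum_{B(x,2r)}u_{t'}\,m .
\end{equation}

Applied to the heat kernel with $r=\s\sqrt t/3$, this gives the first bound in
\begin{equation}\label{eq-kernel}
p_t(x,y)\leq\frac C{V(x,\sqrt t)},\qquad p_t(x,y)\geq\frac c{V(x,\sqrt t)}\quad\text{if }d(x,y)\leq c\sqrt t .
\end{equation}
For $y=x$, the second bound follows from $p_t(x,x)=\sum p_{t/2}(x,\cdot)^2m$, the Cauchy-Schwarz inequality, \eqref{eq-exit} and (i). It extends to $B(x,c\sqrt t)$ by~\eqref{eq-interior} and the first bound.

Let now $b>4$ be a large constant. We write $u_{t+br^2}=P_su_{t'}$ with $br^2\leq s\leq(b+4)r^2$, and combine the lower bound in~\eqref{eq-kernel} with~\eqref{eq-mean}. We obtain
\begin{equation}\label{eq-rough}
\max_{\mathcal C_r(t,x)}u\leq C\,u_{t+br^2}(x),\qquad t>4r^2 .
\end{equation}
With $\sigma=br^2$, inequalities~\eqref{eq-interior} and~\eqref{eq-rough} give (ii).

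\medskip
{\it Step 4: a backward estimate.} We claim that for $0\leq f\leq1$ and $\sigma,t>0$,
\begin{equation}\label{eq-back}
P_{t+\sigma}f\leq3P_tf+Ce^{-c_1t/\sigma}
\end{equation}
with $0<c_1=c_1(n,\alpha)\leq1$. We use a binomial expansion, as in the zero-two law~\cite{OS}. By~\eqref{eq-rough} with $r^2=\sigma$ and $t=5\sigma$, the kernels of $P_{4\sigma}$ and $P_{5\sigma}$ are at most $C$ times the kernel of $P_{(5+b)\sigma}$. Hence, for a constant $\theta\in(0,1)$,
$$
P_{(5+b)\sigma}=\theta P_{4\sigma}U+(1-\theta)S,\qquad U=\frac{I+P_\sigma}2,
$$
where $S$ is a Markov operator which commutes with the semigroup. If $\nu$ is the integer part of $t/((5+b)\sigma)$, it follows that
$$
P_tf=\sum_{j=0}^\nu\binom\nu j\theta^j(1-\theta)^{\nu-j}U^jf_j
$$
for some functions $0\leq f_j\leq1$. Now $U^j=2^{-j}\sum_i\binom jiP_{i\sigma}$, and $\binom ji\leq3\binom j{i+1}$ when $i<3j/4$. By Hoeffding's inequality, the other values of $i$ have total weight at most $e^{-j/8}$. Therefore $P_\sigma U^jf_j\leq3U^jf_j+e^{-j/8}$. Summing over $j$ gives
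$$
P_{t+\sigma}f\leq3P_tf+\big(1-\theta+\theta e^{-1/8}\big)^\nu,
$$
whence~\eqref{eq-back}.

\medskip
{\it Step 5: proof of (iii).} Let $K=-\log u_t(x)$ and $k=(1+K)/t$. We first bound the increment $a$ of $h$ along an edge $(x,y)$.

If $k$ is below a small constant, then $\sigma=c_1/k$ lies in $[b,t]$, and $u_{t+\sigma}(x)\leq Cu_t(x)$ by~\eqref{eq-back}. By (ii) and~\eqref{eq-alpha}, $|e^a-1|\leq C\sqrt k\leq1/2$, so that $e^{|a|}-1\leq C\sqrt k$.

For any $k$, property~\eqref{eq-convex} between $t$ and $2t$ gives $t(1+X(t,x))\log2\leq t+K$. By~\eqref{eq-trivial}, $e^a\leq C(1+k)$. The same bound at $y$ reads $e^{-a}\leq C(1+(K-a)/t)$. As $t\geq1$, it follows that $e^{|a|}\leq C(1+k)$.

In all cases $e^{|a|}-1\leq C(\sqrt k+k)$. In particular $1-\log u_t(y)\leq C(1+K)$ for $y\sim x$, so the same estimate holds for the edges issued from $y$. This completes the proof of Lemma~\ref{lem-apriori}, and of Theorem~\ref{thm-main}.

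\section{Applications to Harnack inequalities and eigenfunctions}\label{sec-appl}

\subsection{Harnack inequality}

The remainder in~\eqref{eq-main} does not affect the exponent $n/2$ of the classical Harnack inequality. In contrast with~\eqref{eq-rough}, the two times may be arbitrarily close.

\begin{ethm}[Harnack inequality]\label{thm-harnack}
Every positive solution satisfies, for $1\leq s<t$ and $x,y\in E$,
$$
u_s(x)\leq u_t(y)\Big(\frac ts\Big)^{n/2}\exp\Big(C\,\frac{d(x,y)^2}{t-s}+C\big(s^{-1/5}-t^{-1/5}\big)\Big).
$$
\end{ethm}

\begin{proof}
For $t\geq1$ we have $\ell(t)^{5/4}\leq Ct^{-6/5}$. Let
$$
g=\log u+\frac n2\log t-Ct^{-1/5},\qquad W=\partial_tg .
$$
If $C$ is large, Theorem~\ref{thm-main} and Corollary~\ref{cor-time} give $W\geq X_+$ and $\Gamma(u)/u^2\leq C(W+W^2)$. For $x\sim y$ it follows that
$$
g_t(x)-g_t(y)\leq\log\Big(1+C\sqrt{W_t(y)+W_t(y)^2}\Big)\leq C\sqrt{W_t(y)} .
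$$
We integrate this bound edge by edge, as in~\cite{BHLLMY}. Let $1\leq t_1<t_2$ and assume that $A=g_{t_1}(x)-g_{t_2}(y)>0$. Since $g$ is non-decreasing in time, the function $\varphi(r)=g_{t_1}(x)-g_r(y)$ satisfies $A\leq\varphi\leq C\sqrt{-\varphi'}$ on $[t_1,t_2]$. Hence $(1/\varphi)'\geq c$, and $A=\varphi(t_2)\leq C/(t_2-t_1)$.

For general $x\neq y$, we cut $[s,t]$ into $d(x,y)$ equal intervals and add these bounds along a shortest path. For $x=y$ the claim is the monotonicity of $g$.
\end{proof}

\begin{ecor}[Heat kernel bound]
For all $x,y\in E$, the function $t\mapsto t^{n/2}\exp(-Ct^{-1/5})\,p_t(x,y)$ is non-decreasing on $[1,\infty)$.
\end{ecor}

\subsection{Positive eigenfunctions}

If $\phi>0$ and $L\phi=\lambda\phi$, then $e^{\lambda t}\phi$ is a positive solution. Letting $t$ tend to infinity in~\eqref{eq-main}, we recover to first order the Riemannian bound $|\nabla\log\phi|^2\leq\lambda$.

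\begin{ecor}
If $\phi>0$ and $L\phi=\lambda\phi$ on $E$, then $\lambda\geq0$ and
$$
\frac{\Gamma(\phi)}{\phi^2}\leq\lambda+C\big(\lambda^{5/4}+\lambda^2\big).
$$
\end{ecor}

\section{Comparison with earlier bounds}\label{sec-comp}

\subsection{Comparison with the square root inequality~\eqref{eq-sqrt}}\label{sec-sqrt}

Corollary~\ref{cor-scale} is~\eqref{eq-sqrt} with other constants. For large times, the original constants are recovered outside a compact range of positive values of $X$.

\begin{eprop}
There are $T,\delta>0$, depending on $n$ and $\alpha$, such that~\eqref{eq-sqrt} holds at every point where $t\geq T$ and $X\notin(\delta,1/\alpha)$.
\end{eprop}

\begin{proof}
The left-hand side of~\eqref{eq-sqrt} equals $\Gamma(\sqrt u)/u-X/2=-L\sqrt u/\sqrt u$. If $X\geq1/\alpha$ it is non-positive, because
$$
\sum_yq(x,y)\sqrt{u(y)/u(x)}\geq\sqrt{\alpha X}\geq1 .
$$
If $t\geq T$ and $X\leq\delta$, with $T$ large and $\delta$ small, then~\eqref{eq-main} gives
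$$
\frac{\Gamma(u)}{u^2}\leq X+\frac{X_+}2+\frac{2n}{3t}.
$$
In particular $X_-\leq2n/(3t)$, and the ratios $u(y)/u(x)$ are so close to $1$ that $\Gamma(\sqrt u)/u\leq\Gamma(u)/(3u^2)$. The left-hand side of~\eqref{eq-sqrt} is then at most $X_-/6+2n/(9t)\leq n/(3t)$.
\end{proof}

We do not know whether the restriction on $X$ can be removed.

\subsection{Failure of the logarithmic inequality~\eqref{eq-log}}

Let $D(x)=\sum_yq(x,y)$. Expanding the definition gives the standard formula
\begin{multline*}
4\Gamma_2(f)(x)=\sum_{y,z}q(x,y)q(y,z)\big(f(z)-2f(y)+f(x)\big)^2\\
-\sum_yq(x,y)\big(D(x)+D(y)\big)\big(f(y)-f(x)\big)^2+2Lf(x)^2 .
\end{multline*}
Keeping only $z=x$ in the first sum, we get
\begin{equation}\label{eq-gamma2}
4\Gamma_2(f)(x)\geq2Lf(x)^2+\sum_yq(x,y)\big(4q(y,x)-D(x)-D(y)\big)\big(f(y)-f(x)\big)^2 .
\end{equation}
Our examples live on the half-line $\{0,1,2,\dots\}$, where all rates are reversible. At a site $i$ we write $v=f(i+1)-f(i)$ and $v'=f(i)-f(i-1)$.

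\begin{eprop}
There is a weighted graph with bounded geometry which satisfies $CD(0,35)$, and on which~\eqref{eq-log} fails for every finite function $F$.
\end{eprop}

\begin{proof}
On the half-line, let $q(0,1)=9$, $q(1,0)=3$, $q(1,2)=2$, and let all the other rates between neighbours be $1$. Dividing the rates by $9$ gives~\eqref{eq-alpha} and affects neither claim.

By~\eqref{eq-gamma2}, $4\Gamma_2(f)\geq2(Lf)^2$ at the sites $i\geq2$. At the site $0$ we find $4\Gamma_2(f)\geq144v^2$ and $Lf=9v$. At the site $1$,
$$
4\Gamma_2(f)\geq2(v-6v')^2+12v'^2,\qquad Lf=2(v-6v')+9v',
$$
so that $(Lf)^2\leq35\,\Gamma_2(f)$ by the Cauchy-Schwarz inequality. Thus $CD(0,35)$ holds.

For $\lambda>0$, the solution of $L\phi=\lambda\phi$ with $\phi(0)=1$ is increasing, with $\phi(1)=1+\lambda/9$ and $\phi(2)/\phi(1)\leq(\lambda+5)/2$. For $u=e^{\lambda t}\phi$ and any $t$,
$$
-L\log u_t(1)\geq3\log\Big(1+\frac\lambda9\Big)-2\log\frac{\lambda+5}2,
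$$
and this tends to infinity with $\lambda$.
\end{proof}

In particular, M\"unch's inequality~\eqref{eq-modified} becomes false when $v$ is replaced by $\log u$, and the two forms of~\eqref{eq-ly} behave differently on graphs.

\subsection{Comparison with the Riemannian inequality~\eqref{eq-ly}}\label{sec-constants}

{\it The remainder.} The graph $\mathbb Z$ with rates $1/2$ satisfies $CD(0,2)$ by~\eqref{eq-gamma2}. For $u=\exp(\theta x+(\cosh\theta-1)t)$ we have $X=\cosh\theta-1$ and
$$
\frac{\Gamma(u)}{u^2}=X+X^2 .
$$
Hence a remainder is needed in~\eqref{eq-main}, and neither the coefficient of $X$ nor the exponent $2$ can be lowered.

\medskip
{\it The dependence on $\alpha$.} On the complete graph with $k$ vertices and rates $1/k$, a direct computation gives $4\Gamma_2(f)=(Lf)^2+3\operatorname{Var}(f)$, so $CD(0,4)$ holds for all $k$. For $u_t=P_t\one_{\{x\}}$ and $t=\log k$, we have $X(t,x)=-(k-1)/(2k-1)$, which tends to $-1/2$. Thus none of the inequalities~\eqref{eq-ly}, \eqref{eq-sqrt} and~\eqref{eq-main} holds under $CD(0,n)$ with constants depending only on $n$.

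\medskip
{\it The constant $n/2$.} The following walk is of the type studied in~\cite{HM}. Let $n>2$, $\mu=n/2-1$ and $\beta_i=\mu/(\mu+i)$. On the half-line take $q(i,i\pm1)=q_\pm=(1\pm\beta_i)/2$, so that~\eqref{eq-alpha} holds with $\alpha=1/n$. At a site $i$, inequality~\eqref{eq-gamma2} reads
$$
2\Gamma_2(f)\geq(Lf)^2-q_+\beta_{i+1}v^2+q_-\beta_{i-1}v'^2,
$$
the terms in $q_-$ being absent for $i=0$. Now $q_+v=Lf+q_-v'$ and $q_+/\beta_{i+1}=1+1/\mu+q_-/\beta_{i-1}$. By the Cauchy-Schwarz inequality,
$$
q_+\beta_{i+1}v^2\leq\frac\mu{\mu+1}(Lf)^2+q_-\beta_{i-1}v'^2,
$$
and $CD(0,n)$ follows. On the other hand, $m(i+1)/m(i)=1+2\mu/i+O(i^{-2})$, so that $V(0,r)$ is of order $r^{n-1}$. By~\eqref{eq-kernel}, $p_t(0,0)$ is of order $t^{-(n-1)/2}$. Integrating Corollary~\ref{cor-time} in time, we see that $n/2$ cannot be replaced in~\eqref{eq-main} by a number smaller than $(n-1)/2$.

\begin{thebibliography}{99}

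\bibitem{BBG} D.~Bakry, F.~Bolley and I.~Gentil, The Li-Yau inequality and applications under a curvature-dimension condition, {\it Ann. Inst. Fourier} 67 (2017).

\bibitem{BL} D.~Bakry and M.~Ledoux, A logarithmic Sobolev form of the Li-Yau parabolic inequality, {\it Rev. Mat. Iberoam.} 22 (2006).

\bibitem{BG} F.~Baudoin and N.~Garofalo, Perelman's entropy and doubling property on Riemannian manifolds, {\it J. Geom. Anal.} 21 (2011).

\bibitem{BHLLMY} F.~Bauer, P.~Horn, Y.~Lin, G.~Lippner, D.~Mangoubi and S.-T.~Yau, Li-Yau inequality on graphs, {\it J. Differential Geom.} 99 (2015).

\bibitem{De} T.~Delmotte, Parabolic Harnack inequality and estimates of Markov chains on graphs, {\it Rev. Mat. Iberoam.} 15 (1999).

\bibitem{DKZ} D.~Dier, M.~Kassmann and R.~Zacher, Discrete versions of the Li-Yau gradient estimate, {\it Ann. Sc. Norm. Super. Pisa} 22 (2021).

\bibitem{DLZ} Y.~Ding, S.~Liu and C.~Zhou, Wang's log-Harnack inequality for Markov chains and its applications, arXiv:2611.02010.

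\bibitem{FS} E.~B.~Fabes and D.~W.~Stroock, A new proof of Moser's parabolic Harnack inequality using the old ideas of Nash, {\it Arch. Rational Mech. Anal.} 96 (1986).

\bibitem{GHH} Q.~Guo, X.~Huang and Y.~C.~Huang, Nonnegative Bakry-\'Emery curvature on bounded-degree graphs implies volume doubling and Poincar\'e inequalities, arXiv:2607.15522.

\bibitem{Ha} R.~S.~Hamilton, A matrix Harnack estimate for the heat equation, {\it Comm. Anal. Geom.} 1 (1993).

\bibitem{HLLY} P.~Horn, Y.~Lin, S.~Liu and S.-T.~Yau, Volume doubling, Poincar\'e inequality and Gaussian heat kernel estimate for non-negatively curved graphs, {\it J. Reine Angew. Math.} 757 (2019).

\bibitem{HM} B.~Hua and F.~M\"unch, Ricci curvature on birth-death processes, {\it Axioms} 12 (2023).

\bibitem{LY} P.~Li and S.-T.~Yau, On the parabolic kernel of the Schr\"odinger operator, {\it Acta Math.} 156 (1986).

\bibitem{Dir} {\it Li-Yau inequalities on Dirichlet spaces}, preprint, arXiv:2612.09973.

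\bibitem{LinYau} Y.~Lin and S.-T.~Yau, Ricci curvature and eigenvalue estimate on locally finite graphs, {\it Math. Res. Lett.} 17 (2010).

\bibitem{Mu2} F.~M\"unch, Remarks on curvature dimension conditions on graphs, {\it Calc. Var. Partial Differential Equations} 56 (2017).

\bibitem{Mu1} F.~M\"unch, Li-Yau inequality on finite graphs via non-linear curvature dimension conditions, {\it J. Math. Pures Appl.} 120 (2018).

\bibitem{Mu3} F.~M\"unch, Li-Yau inequality under $CD(0,n)$ on graphs, preprint, 2019.

\bibitem{OS} D.~Ornstein and L.~Sucheston, An operator theorem on $L_1$ convergence to zero with applications to Markov kernels, {\it Ann. Math. Statist.} 41 (1970).

\bibitem{PR} H.~Pajot and E.~Russ, Infinite graphs satisfying the Bakry-\'Emery curvature condition $CD(0,n)$: the modified heat equation and applications to geometric analysis, preprint, 2025.

\bibitem{Wi} D.~V.~Widder, {\it The Laplace Transform}, Princeton University Press, 1941.

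\bibitem{Za} R.~Zacher, Li-Yau and Harnack estimates for nonlocal diffusion problems, arXiv:2604.00645.

\bibitem{Zh} Q.~Zhang, Gradient estimates and volume doubling for locally finite weighted graphs with $CD\psi(n,-K)$ condition, arXiv:2608.30409.

\end{thebibliography}

\end{document}
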